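\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[allcolors=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\corr}{\mathcal E_{\mathfrak{Corr}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gir}{girth}

\title{Exact and injective crossed-product functors for non-exact groups}
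\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the minimal exact, the minimal exact correspondence and the maximal injective crossed-product functor of a discrete group. For a non-exact group, no exact crossed-product functor is dominated by an injective one, so the last two functors coincide only for exact groups. In contrast, we construct finitely generated groups containing expanders for which the first two functors coincide.
\end{abstract}

\maketitle

\section{Introduction}

The maximal crossed product by a discrete group $G$ preserves short exact sequences, and the reduced crossed product preserves inclusions. If $G$ is exact, the reduced crossed product does both. For other groups, its failure to preserve exact sequences leads to counterexamples to the Baum--Connes conjecture with coefficients \cite{HLS}. Baum, Guentner and Willett \cite{BGW} therefore reformulated the conjecture in terms of an exact completion that is as small as possible.

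Three extremal completions have emerged from this idea in the work of Buss, Echterhoff and Willett \cite{BEW1,BEW2,BEW3}: the \emph{minimal exact} functor $-\rtimes_\E G$, the \emph{minimal exact correspondence} functor $-\rtimes_{\corr}G$, and the \emph{maximal injective} functor $-\rtimes_{\inj}G$. For separable coefficients, the second one is the functor used in \cite{BGW}. Kranz and Siebenand \cite{KS} described the last two by means of a tensor product of Kirchberg \cite{Kir2} and deduced that $-\rtimes_{\inj}G\leq-\rtimes_{\corr}G$. Their article leaves two questions about non-exact groups. Can $-\rtimes_{\inj}G$ and $-\rtimes_{\corr}G$ agree, that is, can one functor be both exact and injective? And do $-\rtimes_\E G$ and $-\rtimes_{\corr}G$ agree? If they do, then the reformulated conjecture with coefficients in $\C$ is the classical one.

We answer the first question for every discrete group.

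\begin{thmintro}[Theorem \ref{thm:A}]\label{intro:A}
For a discrete group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is exact.
\item $-\rtimes_{\inj}G=-\rtimes_{\corr}G$.
\item Some crossed-product functor for $G$ is both exact and injective.
\item $-\rtimes_\E G\leq-\rtimes_{\inj}G$.
\item Some partial tensor-product functor for $C^*_r(G)$ is both exact and injective.
\end{enumerate}
\end{thmintro}

One might expect the equality in the second question to characterize exactness as well. Our main result shows that it does not. The equality can even hold for groups that contain expanders, which is the situation for which the reformulated conjecture was designed.

\begin{thmintro}[Theorem \ref{thm:B}]\label{intro:B}
Let $(Y_j)_{j\in\N}$ be finite connected graphs of uniformly bounded degree whose girths are finite and tend to infinity, and whose diameters are bounded by a fixed multiple of their girths. Then there is a finitely generated group $G$ whose Cayley graph contains infinitely many of the $Y_j$ isometrically and which satisfies
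\[-\rtimes_\E G=-\rtimes_{\corr}G.\]
\end{thmintro}

Fu, Li and Zhang \cite{FLZ} recently proved that $-\rtimes_{\inj}G=-\rtimes_rG$ holds only for exact groups; see also \cite{DT} for the underlying statement about uniform Roe algebras. Together with their theorem, our results determine all order relations between the four functors for a non-exact group.

\begin{corintro}[Corollary \ref{cor:C}]
There is a finitely generated group $G$ with isometrically embedded expanders such that
\[-\rtimes_rG\;<\;-\rtimes_{\inj}G\;<\;-\rtimes_\E G\;=\;-\rtimes_{\corr}G\]
and $C^*_r(G)=C^*_{\inj}(G)=C^*_{\corr}(G)$.
\end{corintro}

To our knowledge, no non-exact group with $-\rtimes_\E G=-\rtimes_{\corr}G$ or with $C^*_{\corr}(G)=C^*_r(G)$ has appeared in the literature. Theorem \ref{intro:B} is an existence result. We do not claim that its conclusion holds for all groups, and we do not characterize the groups for which it holds.

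The groups in Theorem \ref{intro:B} are graphical small cancellation groups built from Osajda's labellings \cite{Osa}. As in \cite{AO,Osa}, we allow relators that are finite covers of the labelled graphs. The proof has two halves. First, we bound the $\corr$-norm from above by the norms of operators that live near a single large relator and are twisted by a local system. This uses the description in \cite{KS} and Kirchberg's theorem on $\B(H)\odot C^*(F)$. Second, we choose covers on which enough of these local systems become trivial, so that the reduced norm already detects the twisted operators.

The second half adapts Willett's use of finite representations of free groups in \cite{Wil}. The first half combines a variant of the usual proof that hyperbolic groups have finite asymptotic dimension \cite{Roe} with operator norm localization in the spirit of \cite{CTWY}. Zhao and Dong \cite{ZD} use a different decomposition along relators to construct a non-exact group with locally reflexive reduced $C^*$-algebra.

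\section{Preliminaries}\label{sec:prelim}

We use the terminology of \cite{KS} and refer to \cite{BO} for background. The symbols $\odot$, $\otimes$ and $\otimes_{\max}$ stand for the algebraic, minimal and maximal tensor product. We write $\|\cdot\|_{\min}$ and $\|\cdot\|_{\max}$ for the norms of the last two. All groups are discrete. The left regular representation is denoted by $\lambda$, and the matrix units on $\ell^2(\Omega)$ by $e_{v,v'}$.

A \emph{$C^*$-completion} of a functor with values in $*$-algebras is a functorial choice of $C^*$-completions of its values. For two such completions we write $\mu\leq\nu$ if the $\mu$-norm never exceeds the $\nu$-norm. A completion is \emph{exact} if it preserves short exact sequences, and \emph{injective} if it preserves injectivity of $*$-homomorphisms. A \emph{partial tensor-product functor} for a $C^*$-algebra $B$ is a completion of $-\odot B$. A \emph{crossed-product functor} $-\rtimes_\mu G$ is a completion of $-\rtimes_{\alg}G$ on $G$-$C^*$-algebras that dominates $-\rtimes_rG$. We write $-\rtimes G$ for the maximal one and put $C^*_\mu(G)=\C\rtimes_\mu G$.

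There is a smallest exact crossed-product functor $-\rtimes_\E G$ \cite{BGW,BEW2} and a largest injective one $-\rtimes_{\inj}G$ \cite{BEW3}. Among the exact ones that are functorial for equivariant completely positive maps, there is a smallest one $-\rtimes_{\corr}G$ \cite{BEW1}. In particular $-\rtimes_\E G\leq-\rtimes_{\corr}G$. The group $G$ is \emph{exact} if $-\rtimes_rG$ is exact. This is equivalent to exactness of $C^*_r(G)$ \cite[Thm.\,5.2]{KW}.

We rely on the following three theorems.

\begin{thm}[{\cite[Cor.\,1.2]{Kir1}}]\label{thm:kirchberg}
If $F$ is a free group and $H$ is a Hilbert space, then $\B(H)\odot C^*(F)$ has only one $C^*$-norm.
\end{thm}

\begin{thm}[{\cite[Thm.\,4.3, Cor.\,4.6]{KS}}]\label{thm:KS}
For every $G$-$C^*$-algebra $A$, the formula $a\delta_g\mapsto\lambda_g\otimes a\delta_g$ defines an embedding
\[A\rtimes_{\corr}G\hookrightarrow\B(\ell^2(G))\otimes_{\max}(A\rtimes G).\]
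Moreover, $-\rtimes_{\inj}G\leq-\rtimes_{\corr}G$.
\end{thm}

\begin{thm}[{\cite[Thm.\,2.2]{LS}}]\label{thm:FD}
If $F$ is a free group, then the direct sum of its unitary representations with finite image is faithful on $C^*(F)$.
\end{thm}

The last statement for a free group of infinite rank follows from the finitely generated case by retracting onto free factors.

\section{Exact and injective functors}\label{sec:A}

Let $G$ be any group, let $F_G$ be the free group with basis $(u_g)_{g\in G}$, and define
\[\theta\colon C^*(F_G)\to\B(\ell^2(G)),\qquad u_g\mapsto\lambda_g.\]
Theorem \ref{intro:A} only involves trivial actions, and it follows from two lemmas about $\theta$.

\begin{lem}\label{lem:nuclear}
Suppose that the functor $-\odot\C[G]$ on $C^*$-algebras has an exact completion $\mu$ and an injective completion $\nu$ such that $-\otimes C^*_r(G)\leq\mu\leq\nu$. Then $\theta$ is nuclear.
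\end{lem}

\begin{proof}
By \cite[Cor.\,3.8.8]{BO}, it is enough to show that
\begin{equation}\label{eq:nuclear}
\|(\id\otimes\theta)(z)\|_{\max}\leq\|z\|_{\min}
\end{equation}
for every unital $C^*$-algebra $D$ and every $z\in D\odot\C[F_G]$. Let $\bar z$ be the image of $z$ in $D\odot\C[G]$, and choose an embedding $D\subseteq\B(H)$. Since $\nu$ is injective, $\|\bar z\|_\nu$ can be computed in $\B(H)\odot\C[G]$. Theorem \ref{thm:kirchberg} then gives
\[\|\bar z\|_\nu\leq\|z\|_{\B(H)\otimes_{\max}C^*(F_G)}=\|z\|_{\min}.\]

Next choose a free group $F$ and a surjection $C^*(F)\to D$ with kernel $J$. The $\mu$-completion of $C^*(F)\odot\C[G]$ maps onto $C^*(F)\otimes C^*_r(G)$. By Theorem \ref{thm:kirchberg}, we can continue with the maps
\[C^*(F)\otimes C^*_r(G)\subseteq C^*(F)\otimes_{\max}\B(\ell^2(G))\to D\otimes_{\max}\B(\ell^2(G)).\]
The composition vanishes on $J\odot\C[G]$. As $\mu$ is exact, it factors through the $\mu$-completion of $D\odot\C[G]$. Hence $\|(\id\otimes\theta)(z)\|_{\max}\leq\|\bar z\|_\mu\leq\|\bar z\|_\nu$, and \eqref{eq:nuclear} follows.
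\end{proof}

If $\theta$ were replaced by the inclusion of $C^*_r(G)$, the next lemma would be a standard characterization of exactness. The difficulty is that the maps into matrix algebras that approximate $\theta$ need not respect the relations of $G$.

\begin{lem}\label{lem:exact}
If $\theta$ is nuclear, then $G$ is exact.
\end{lem}

\begin{proof}
Fix a finite symmetric set $E\subseteq G$ containing $1$, and fix $0<\eta<1/7$. By \cite[Thm.\,5.1.6]{BO}, it suffices to find $N\in\N$ and a positive definite kernel $\kappa'$ on $G$ that is supported in $\{(g,h):hg^{-1}\in E^N\}$ and satisfies $|\kappa'(g,sg)-1|\leq7\eta$ for all $s\in E$ and $g\in G$.

Nuclearity gives a unital completely positive map $\psi\colon M_k\to\B(\ell^2(G))$ and contractions $b_s\in M_k$ with $\|\psi(b_s)-\lambda_s\|\leq\eta^2/2$ for $s\in E$. By Stinespring's theorem, $\psi(b)=V^*(b\otimes1)V$ for an isometry $V\colon\ell^2(G)\to\C^k\otimes H$. The vectors $\zeta_g=V\delta_g$ are orthonormal, and
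\[\|(b_s\otimes1)\zeta_g-\zeta_{sg}\|^2\leq2-2\operatorname{Re}\langle\psi(b_s)\delta_g,\delta_{sg}\rangle\leq\eta^2.\]

For $\zeta\in\C^k\otimes H$, define a positive operator $\rho(\zeta)$ on $H$ by $\Tr(\rho(\zeta)y)=\langle(1\otimes y)\zeta,\zeta\rangle$. It has rank at most $k$. Put $\rho_g=\rho(\zeta_g)$. The operator $\rho'=\rho((b_s\otimes1)\zeta_g)$ satisfies
\[\rho'\leq\rho_g,\qquad\Tr\rho'\geq1-2\eta,\qquad\|\rho'-\rho_{sg}\|_1\leq2\eta.\]
Therefore $\|\rho_g-\rho_{sg}\|_1\leq4\eta$. For a unit vector $\xi\in H$, Bessel's inequality gives
\[\sum_g\langle\rho_g\xi,\xi\rangle=\sum_{i=1}^k\sum_g|\langle\zeta_g,e_i\otimes\xi\rangle|^2\leq k,\]
so $\sum_g\rho_g\leq k$.

Consider the positive definite kernel $\kappa(g,h)=\Tr(\rho_g^{1/2}\rho_h^{1/2})$. It takes values in $[0,1]$ and equals $1$ on the diagonal. The Powers--St\o rmer inequality yields $\kappa(g,sg)\geq1-2\eta$ for $s\in E$. Since $\rho_g^{1/2}\rho_h^{1/2}$ has rank at most $k$, we also have
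\begin{equation}\label{eq:rows}
\sum_h\kappa(g,h)^2\leq k\sum_h\Tr(\rho_g\rho_h)\leq k^2.
\end{equation}

Call an operator on $\ell^2(G)$ \emph{sparse} if its matrix has a bounded number of non-zero entries in each row and column. The sparse operators form a $*$-algebra. By \eqref{eq:rows} and the Schur test, the matrix $K=[\kappa(g,h)^3]$ is a bounded positive operator. Deleting the entries with $\kappa(g,h)<t$ changes it by at most $tk^2$ in norm and leaves at most $k^2/t^2$ entries in each row and column. Thus $K$ is a norm limit of sparse operators, and so is $K^{1/2}$.

The unit vectors $K^{1/2}\delta_g$ and $K^{1/2}\delta_{sg}$ have inner product at least $1-6\eta$. Approximate $K^{1/2}$ closely by a sparse operator, take absolute values of the entries, and normalize the columns. We obtain non-negative unit vectors $\xi_g\in\ell^2(G)$ and $N\in\N$ such that $\langle\xi_g,\xi_{sg}\rangle\geq1-7\eta$ for $s\in E$, and such that each set $\Sigma_y=\{g:\xi_g(y)\neq0\}$ has at most $N$ elements.

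Write $g\sim_yh$ if $g,h\in\Sigma_y$ can be joined within $\Sigma_y$ by left multiplications with elements of $E$. This is an equivalence relation on $\Sigma_y$, so
\[\kappa'(g,h)=\sum_{y\,:\,g\sim_yh}\xi_g(y)\xi_h(y)\]
is a positive definite kernel. It vanishes unless $hg^{-1}\in E^N$, and $\kappa'(g,sg)=\langle\xi_g,\xi_{sg}\rangle$ for $s\in E$.
\end{proof}

\begin{thm}\label{thm:A}
For every group $G$, conditions \textup{(1)--(5)} of Theorem \ref{intro:A} are equivalent.
\end{thm}

\begin{proof}
If $G$ is exact, then $-\rtimes_{\corr}G=-\rtimes_rG$, and (2) follows from Theorem \ref{thm:KS}. In this case $-\otimes C^*_r(G)$ is exact and injective, which gives (5). Clearly (2) implies (3). A functor as in (3) lies above $-\rtimes_\E G$ and below $-\rtimes_{\inj}G$, so (3) implies (4).

If (4) holds, the restrictions of $-\rtimes_\E G$ and $-\rtimes_{\inj}G$ to trivial actions satisfy the hypothesis of Lemma \ref{lem:nuclear}. If (5) holds, the given functor can serve as both $\mu$ and $\nu$. In either case $G$ is exact by Lemma \ref{lem:exact}.
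\end{proof}

\section{Small cancellation groups}\label{sec:sc}

In this section we decompose a small cancellation group into sets that lie close to single large relators. We follow the conventions of \cite[Sec.\,2]{GS}.

Let $\Theta$ be a graph whose edges are oriented and labelled by a finite set $S$. We assume that the labelling is \emph{reduced}, meaning that paths without backtracking have freely reduced labels. The group $G=G(\Theta)$ is the quotient of the free group $F(S)$ by the labels of all closed paths in $\Theta$. Its Cayley graph has edges from $v$ to $vs$, and $|v|$ denotes the word length. A \emph{piece} is a path without backtracking in $\Theta$ whose label also occurs on a second path that is not its image under a label-preserving automorphism of $\Theta$. Throughout this section we assume:
\begin{equation}\label{eq:sc}
\text{every piece in a component $X$ of $\Theta$ is shorter than $\gir(X)/1000$.}
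\end{equation}
Components that are trees are allowed, and \eqref{eq:sc} imposes no condition on them.

\begin{lem}[{\cite[Lem.\,2.4, Lem.\,2.15]{GS}}]\label{lem:GS}
\leavevmode
\begin{enumerate}
\item Every word that is trivial in $G$ bounds a van Kampen diagram whose faces are labelled by simple closed paths in $\Theta$ and whose interior arcs are pieces.
\item Every label-preserving map from a component of $\Theta$ to the Cayley graph of $G$ is an isometric embedding with convex image.
\end{enumerate}
\end{lem}

From now on, let all components of $\Theta$ be finite graphs of finite girth. We call the images in (2) \emph{relators}. By convexity, a relator meets a geodesic in a segment, if at all. Condition \eqref{eq:sc} has the following consequence:
\begin{equation}\label{eq:overlap}
\begin{gathered}
\text{two relators $Z,Z'$ coincide if they share a geodesic of length}\\
\text{at least $\min\{\gir(Z),\gir(Z')\}/1000$.}
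\end{gathered}
\end{equation}

The next lemma is a weak form of Strebel's classification of triangles. We include the short proof.

\begin{lem}\label{lem:triangle}
Every geodesic triangle in the Cayley graph bounds a diagram in which the boundary of each face $\Pi$ maps onto a simple cycle in a relator $Z_\Pi$, and
\begin{enumerate}
\item at most $\gir(Z_\Pi)/100$ edges of $\Pi$ are interior edges of the diagram;
\item two of the three sides contain at least $\gir(Z_\Pi)/5$ edges of $\Pi$ each.
\end{enumerate}
\end{lem}

\begin{proof}
Take a diagram as in Lemma \ref{lem:GS}. To prove (1), consider a maximal subdiagram $D$ that is homeomorphic to a disc. We may assume that it has at least two faces. Anything attached to $D$ at a vertex is bounded by a closed path and hence contains a corner of the triangle. So there are at most three \emph{marked} vertices that cut $\partial D$ into subpaths of the sides.

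Let $e(\Pi)$ and $i(\Pi)$ be the numbers of maximal exterior and interior arcs of a face $\Pi$ in $D$. Then $i(\Pi)\geq\max\{e(\Pi),1\}$. After forgetting vertices of degree two, Euler's formula \cite[Lem.\,2.14]{GS} gives
\[\sum_\Pi\bigl(6-2e(\Pi)-i(\Pi)\bigr)\geq6.\]
By \eqref{eq:sc}, a positive term can only come from a face with $e(\Pi)=1$ and $1\leq i(\Pi)\leq3$. The exterior arc of such a face is longer than half of $\partial\Pi$, so it has a marked vertex in its interior. Thus there are at most three positive terms, each at most $3$. Every term is therefore at least $-3$. This gives $i(\Pi)\leq9$, and (1) follows.

A geodesic contains at most half of the edges of a cycle. By (1), the side that contains the second largest number of edges of $\Pi$ then contains at least $\frac12(\frac12-\frac1{100})|\partial\Pi|$ of them. This proves (2).
\end{proof}

Now divide the components of $\Theta$ into \emph{small} and \emph{large} ones, and use the same words for their images. Assume that there is at least one large component and that the small ones have diameter at most $\delta$. Let $m(\delta)$ be two more than twice the cardinality of a ball of radius $2\delta$ in $F(S)$. The point of the next lemma is that this number does not depend on $R$ or on the large relators.

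\begin{lem}\label{lem:partition}
Let $R\in\N$ and $W=2R+\delta+1$. Suppose that all large relators have girth at least $1000W$. Then $G$ has a partition such that each part lies in the $2W$-neighbourhood of a large relator, and each ball of radius $R$ meets at most $m(\delta)$ parts.
\end{lem}

\begin{proof}
We call $|v|$ the \emph{level} of $v\in G$, and we fix a geodesic $\alpha_v$ from $1$ to $v$. Let $t(v)$ be the largest multiple of $W$ that is at most $|v|-W$, with $t(v)=0$ if $|v|<W$. Let $p(v)$ be the vertex of $\alpha_v$ at level $t(v)$. Its distance from $v$ is less than $2W$.

We say that $v$ has \emph{type} $Z$ if $Z$ is a large relator, $t(v)\geq\gir(Z)/6$, and $Z$ contains the part of $\alpha_v$ between the levels $t(v)-\gir(Z)/6$ and $t(v)$. By \eqref{eq:overlap} there is at most one such $Z$. If there is none, the type of $v$ is the vertex $p(v)$. We partition $G$ according to type. Every vertex lies on some large relator, so the first assertion holds.

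On a ball of radius $R$, the function $t$ takes at most two values. Let $v,v'$ be points of such a ball with $t(v)=t(v')=t$. It suffices to prove:
\begin{enumerate}
\item[(a)] if $v$ has type $p(v)$, then $d(p(v),p(v'))\leq2\delta$;
\item[(b)] if $v$ and $v'$ have large relators $Z$ and $Z'$ as their types, then $Z=Z'$.
\end{enumerate}
There is nothing to prove if $t=0$, so assume $t>0$. Apply Lemma \ref{lem:triangle} to $\alpha_v$, $\alpha_{v'}$ and a geodesic $\beta$ from $v$ to $v'$. The side $\beta$ has length at most $2R$ and stays above level $t+\delta$. Hence it misses every small relator that reaches level $t$ or lower, and it is too short to be one of the two sides in Lemma \ref{lem:triangle}(2) for a large relator. Consequently:
\begin{itemize}
\item[($*$)] Each edge of $\alpha_v$ below level $t$ lies on $\alpha_{v'}$, or on a face $\Pi$ that has at least $\gir(Z_\Pi)/5$ edges on each of $\alpha_v$ and $\alpha_{v'}$.
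\end{itemize}

For (a), apply ($*$) to the edge of $\alpha_v$ that ends at $p(v)$. If it lies on $\alpha_{v'}$, then $p(v)=p(v')$. Otherwise $Z_\Pi\cap\alpha_v$ is a segment through $p(v)$ of length at least $\gir(Z_\Pi)/5$, and fewer than $2W$ of its edges lie above level $t$. If $Z_\Pi$ were large, $v$ would therefore have type $Z_\Pi$. So $Z_\Pi$ is small, and it contains a vertex of $\alpha_{v'}$ within distance $\delta$ of $p(v)$. The level of this vertex differs from $t$ by at most $\delta$, which proves (a).

For (b), we may assume that $g:=\gir(Z)\leq\gir(Z')$. Let $I$ be the interval of levels $[t-g/6,t]$. Over $I$, the geodesic $\alpha_v$ lies in $Z$ and $\alpha_{v'}$ lies in $Z'$. By convexity and \eqref{eq:overlap}, it suffices to find $g/1000$ edges of $\alpha_{v'}$ over $I$ that lie in $Z$.

Consider the edges of $\alpha_v$ between the levels $t-g/10$ and $t-g/20$. If all of them lie on $\alpha_{v'}$, we are done. Otherwise one of them, say $f$, lies on a face $\Pi$ as in ($*$). An interval of levels of length $\ell$ that contains the levels of $f$ includes at least $\min\{\ell,g/20\}$ unit steps of $I$. Applied to the segment $Z_\Pi\cap\alpha_v$, this observation and \eqref{eq:overlap} give $Z_\Pi=Z$. Applied to the levels visited by $\partial\Pi$, it shows that this cycle crosses at least $g/20$ unit steps of $I$. A cycle crosses each of these steps at least twice, whereas $\alpha_v$ crosses it once and $\beta$ does not cross it. By Lemma \ref{lem:triangle}(1), at least $g/20-g/100$ edges of $\Pi$ over $I$ lie on $\alpha_{v'}$. This proves (b).
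\end{proof}

Let $G'$ be the group defined by the small components alone. For a connected labelled graph $X$ with a base vertex, let $\Lambda\leq G'$ consist of the labels of closed paths at that vertex. Up to isomorphism, the right $G'$-set $\Omega'(X)=\Lambda\backslash G'$ does not depend on the base vertex. We view it as a labelled graph and call the canonical image of $X$ its \emph{core}. If $X$ is a component of $\Theta$, then an embedding of $X$ onto a relator $Z$ extends to an equivariant map $\Omega'(X)\to G$.

\begin{lem}\label{lem:local}
Suppose that all large relators have girth greater than $10D$, where $D\in\N$. Then the map $\Omega'(X)\to G$ restricts to a bijection from the $D$-neighbourhood of the core onto the $D$-neighbourhood of $Z$.
\end{lem}

\begin{proof}
A closed path of length at most $4D$ in the Cayley graph of $G$ can be subdivided into geodesic triangles with sides of length at most $2D$. By Lemma \ref{lem:triangle}(2), these bound diagrams in which all faces come from small relators. So every word of length at most $4D$ that is trivial in $G$ is trivial in $G'$.

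Surjectivity is clear. Suppose that $zu$ and $z'u'$ have the same image, where $z,z'$ are vertices of the core and $u,u'$ are words of length at most $D$. Since $X$ embeds isometrically in $G$, there is a path in the core from $z$ to $z'$ whose label $w$ has length at most $2D$. The word $uu'^{-1}w^{-1}$ is trivial in $G$, hence in $G'$. Therefore $zu=zwu'=z'u'$.
\end{proof}

\section{Application to the minimal exact crossed product}\label{sec:B}

We first reduce Theorem \ref{intro:B} to a single coefficient algebra. For a group $G$ and a set $I$, let $P_G(I)$ be the full $C^*$-algebra of the free group with basis $(w_{g,k})_{g\in G,k\in I}$. The group $G$ acts on it by translating the first index. Put $P_G=P_G(\N)$.

\begin{prop}\label{prop:criterion}
If $P_G\rtimes_{\corr}G=P_G\rtimes_rG$, then $-\rtimes_\E G=-\rtimes_{\corr}G$ and $C^*_{\corr}(G)=C^*_r(G)$.
\end{prop}

\begin{proof}
Every crossed-product functor is isometric on equivariant retracts. Since $\C$ is such a retract of $P_G$, the second assertion follows. For infinite $I$, each polynomial in the generators of $P_G(I)$ lies in a retract isomorphic to $P_G$. Hence the hypothesis holds for $P_G(I)$ as well.

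A unital $G$-$C^*$-algebra $A$ is an equivariant quotient of some $P_G(I)$ with $I$ infinite. Let $J$ be the kernel. The composition
\[P_G(I)\rtimes_\E G\to P_G(I)\rtimes_rG=P_G(I)\rtimes_{\corr}G\to A\rtimes_{\corr}G\]
vanishes on $J\rtimes_{\alg}G$. By exactness it factors through $A\rtimes_\E G$, so the two norms agree on $A\rtimes_{\alg}G$. Both functors are exact, so the non-unital case follows by passing to the unitization.
\end{proof}

Let $\mathbb F$ be the free group on $w_1,w_2,\dots$ and write $\widehat G=G*\mathbb F$. Identifying $w_{g,k}$ with $gw_kg^{-1}$, we have $P_G\rtimes G=C^*(\widehat G)$. We write $\|\cdot\|_r$ and $\|\cdot\|_{\corr}$ for the norms that $\C[\widehat G]$ inherits from $P_G\rtimes_rG$ and $P_G\rtimes_{\corr}G$.

Let $\Omega$ be a transitive right $G$-set, on which $\widehat G$ acts through the retraction onto $G$. A \emph{cocycle} is a map $c$ from $\Omega\times\widehat G$ to a group such that $c(v,\gamma\gamma')=c(v,\gamma)c(v\gamma,\gamma')$. To give a cocycle is to give its restriction to $\Omega\times G$ and arbitrary values $c(v,w_k)$. A cocycle with values in the unitary group of a Hilbert space $H$ defines a representation
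\[\pi_c(\gamma)=\sum_{v\in\Omega}e_{v,v\gamma}\otimes c(v,\gamma)\]
of $\widehat G$ on $\ell^2(\Omega)\otimes H$. Cohomologous cocycles give representations that are conjugate by a diagonal unitary. For $x\in\C[\widehat G]$, put
\[\|x\|_\Omega=\sup_c\|\pi_c(x)\|,\]
where $c$ runs through all unitary cocycles. This number is at most the $\ell^1$-norm of $x$. We will use two observations.
\begin{enumerate}
\item[(O1)] If $\Omega_1\to\Omega_2$ is an equivariant map, then $\|x\|_{\Omega_1}\leq\|x\|_{\Omega_2}$. Indeed, the $\ell^2$-space of a fibre can be absorbed into $H$.
\item[(O2)] If $\Omega=G$ and $c=1$ on $G\times G$, then $\|\pi_c(x)\|\leq\|x\|_r$. Indeed, $\pi_c$ is the regular covariant representation induced from the representation $w_{g,k}\mapsto c(g,w_k)$ of $P_G$.
\end{enumerate}

For the rest of the article, fix graphs $(Y_j)$ as in Theorem \ref{intro:B}. We label them using the following result.

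\begin{thm}[{\cite[Thm.\,2.7]{Osa}}]\label{thm:osajda}
After passing to a subsequence, there is a reduced labelling of $\bigsqcup_jY_j$ by a finite set $S$ with the following property. If a path without backtracking in $Y_j$ has length at least $\gir(Y_j)/1000$, then its label occurs on no other path of $\bigsqcup_jY_j$.
\end{thm}

A finite or infinite sequence $X_1,X_2,\dots$ is \emph{admissible} if each $X_i$ is a finite connected normal cover of some $Y_{j_i}$, with the induced labelling, and the indices $j_i$ are distinct. Then $\bigsqcup_iX_i$ satisfies \eqref{eq:sc}, because two lifts of the same path differ by a deck transformation and $\gir(X_i)\geq\gir(Y_{j_i})$.

For an infinite admissible sequence, write
\[G_n=G(X_1\sqcup\dots\sqcup X_n),\qquad G=G\Bigl(\bigsqcup_iX_i\Bigr).\]
When $n$ is fixed, we call $X_1,\dots,X_n$ small and all other $X_i$ large. Thus $G_n$ is the group $G'$ of Section \ref{sec:sc}, and we write $\Omega_n(X)$ for $\Omega'(X)$.

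Let $j\notin\{j_1,\dots,j_n\}$. Adding the universal cover of $Y_j$ to $X_1\sqcup\dots\sqcup X_n$ preserves \eqref{eq:sc} and does not change the group. By Lemma \ref{lem:GS}(2), this tree embeds isometrically in the Cayley graph of $G_n$. In particular, $\pi_1(Y_j)$ embeds in $G_n$.

We regard an element $x=\sum_\gamma x_\gamma\gamma$ of $\C[F(S)*\mathbb F]$ as an element of $\C[\widehat G_n]$ and of $\C[\widehat G]$. The norms $\|x\|_r$ and $\|x\|_{\corr}$ always refer to $G$, whereas $\|x\|_{\Omega_n(Y_j)}$ depends only on $X_1,\dots,X_n$ and $j$. The next two propositions compare these three quantities.

\begin{prop}\label{prop:upper}
Let $X_1,\dots,X_n$ be admissible, let $x\in\C[F(S)*\mathbb F]$, and let $\eps>0$. There is a number $g_0$ such that every infinite admissible continuation with $\gir(X_i)\geq g_0$ for all $i>n$ satisfies
\[\|x\|_{\corr}\leq(1+\eps)\sup_{i>n}\|x\|_{\Omega_n(Y_{j_i})}.\]
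\end{prop}

\begin{proof}
Let $r\in\N$ bound the lengths of the words in the support of $x$, and let $\delta\in\N$ bound the diameters of $X_1,\dots,X_n$. Choose $N\in\N$ with $m(\delta)^{1/(4N)}\leq1+\eps$, and put
\[R=2Nr,\qquad W=2R+\delta+1,\qquad D=2W+R,\qquad g_0=1000(D+r).\]
Fix a continuation as in the statement. The right regular representation of $G$ is equivalent to $\lambda$, so Theorem \ref{thm:KS} gives $\|x\|_{\corr}=\|T\|_{\max}$, where
\[T=\sum_\gamma x_\gamma\Bigl(\sum_{v\in G}e_{v,v\gamma}\Bigr)\otimes\gamma\;\in\;\B(\ell^2(G))\odot C^*(\widehat G).\]

Let $(A_a)_a$ be the partition from Lemma \ref{lem:partition}. For each $a$, choose a large relator $Z_a$ whose $2W$-neighbourhood contains $A_a$, and let $B_a$ be its $D$-neighbourhood. Denote by $T_a$ the compression of $T$ to $\ell^2(B_a)$. With $\mathcal H=\bigoplus_a\ell^2(B_a)$, we obtain an element
\[T'=\bigoplus_aT_a\in\B(\mathcal H)\odot C^*(\widehat G).\]
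The proposition follows from two claims.

\begin{claim}
We have $\|T\|_{\max}\leq(1+\eps)\|T'\|_{\max}$.
\end{claim}

Let $A'_a\subseteq B_a$ be the $R$-neighbourhood of $A_a$. Define $V,V'\colon\ell^2(G)\to\mathcal H$ by
\[V\xi=(1_{A_a}\xi)_a,\qquad V'\xi=(1_{A'_a}\xi)_a.\]
Then $\|V\|=1$ and $\|V'\|^2\leq m(\delta)$. Each of $T$ and $T^*$ moves supports by at most $r$. Hence $(T^*T)^N1_{A_a}=1_{A'_a}(T_a^*T_a)^N1_{A_a}$ for every $a$, which means that
\[(T^*T)^N=(V'^*\otimes1)(T'^*T')^N(V\otimes1).\]
Both $\B(\ell^2(G))$ and $\B(\mathcal H)$ are corners of $\B(\ell^2(G)\oplus\mathcal H)$, and corners embed isometrically under maximal tensor products. Therefore $\|T\|_{\max}^{2N}\leq m(\delta)^{1/2}\|T'\|_{\max}^{2N}$, as required.

\begin{claim}
We have $\|T'\|_{\max}\leq\sup_{i>n}\|x\|_{\Omega_n(Y_{j_i})}$.
\end{claim}

We lift $T'$ to a free group, where Theorem \ref{thm:kirchberg} applies. Let $\Phi$ be the free group on $S$ and on symbols $w_{h,k}$ with $h\in G_n$ and $k\in\N$. Define $q\colon\Phi\to\widehat G$ by $q(s)=s$ and $q(w_{h,k})=hw_kh^{-1}$.

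Fix $a$, and let $Z_a$ be an image of $X_i$. Write $\Omega_a=\Omega_n(X_i)=\Lambda\backslash G_n$. The universal cover of $X_i$ is an isometrically embedded, $\Lambda$-invariant tree $\mathcal T$ through $1$ in the Cayley graph of $G_n$. Since $\Lambda$ acts freely on $G_n$, there is a $\Lambda$-equivariant map $p$ that assigns to each $v\in G_n$ a nearest vertex of $\mathcal T$. Put $h(v)=p(v)^{-1}v$. For $g\in G_n$, let $b(v,g)\in F(S)$ be the label of the geodesic in $\mathcal T$ from $p(v)$ to $p(vg)$. Finally, put $b(v,w_k)=w_{h(v),k}$.

These quantities depend only on $\Lambda v$. They define a cocycle $b\colon\Omega_a\times\widehat G_n\to\Phi$, and
\begin{equation}\label{eq:gauge}
q(b(v,\gamma))=h(v)\,\gamma\,h(v\gamma)^{-1}\qquad\text{in }\widehat G.
\end{equation}
To see \eqref{eq:gauge}, note that both sides are cocycles and that they agree on $G_n$ and on the $w_k$. Moreover, $|h(v)|$ is the distance from $v\in\Omega_a$ to the core.

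By Lemma \ref{lem:local}, the $(D+r)$-neighbourhoods of the core and of $Z_a$ can be identified. In particular we may view $B_a$ as a subset of $\Omega_a$, and for $v\in B_a$ and $\gamma$ in the support of $x$, the point $v\gamma$ has the same meaning in $\Omega_a$ as in $G$. Define
\[\widetilde T_a=\sum_\gamma x_\gamma\sum_{v,\,v\gamma\in B_a}e_{v,v\gamma}\otimes b(v,\gamma),\qquad U_a=\sum_{v\in B_a}e_{v,v}\otimes h(v).\]
Then $(\id\otimes q)(\widetilde T_a)=U_aT_aU_a^*$ by \eqref{eq:gauge}.

Only finitely many group elements occur in these formulas, even as $a$ varies. Indeed, each $b(v,\gamma)$ that occurs is a product of at most $r$ factors $b(v',s)^{\pm1}$ or $b(v',w_k)^{\pm1}$. Here $v'$ and $v's$ lie within $D+r$ of the core, and $w_k$ occurs in $x$. We have $|h(v')|\leq D+r$, and $b(v',s)$ has length at most $2(D+r)+1$ because $\mathcal T$ is isometrically embedded.

Consequently $\widetilde T=\bigoplus_a\widetilde T_a$ belongs to $\B(\mathcal H)\odot\C[\Phi]$, and $U=\bigoplus_aU_a$ is a unitary in $\B(\mathcal H)\odot\C[\widehat G]$. Theorem \ref{thm:kirchberg} now gives
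\[\|T'\|_{\max}=\|(\id\otimes q)(\widetilde T)\|_{\max}\leq\|\widetilde T\|_{\max}=\|\widetilde T\|_{\min}=\sup_a\|\widetilde T_a\|_{\min}.\]
For any unitary representation $\sigma$ of $\Phi$, the operator $(\id\otimes\sigma)(\widetilde T_a)$ is a compression of $\pi_{\sigma\circ b}(x)$. Thus $\|\widetilde T_a\|_{\min}\leq\|x\|_{\Omega_a}$, and $\|x\|_{\Omega_a}\leq\|x\|_{\Omega_n(Y_{j_i})}$ by (O1). This proves the claim.
\end{proof}

\begin{prop}\label{prop:lower}
Let $X_1,\dots,X_n$ be admissible and let $j\notin\{j_1,\dots,j_n\}$. Let $\mathcal F\subseteq\C[F(S)*\mathbb F]$ be finite and let $\eps>0$. There are a finite connected normal cover $X$ of $Y_j$ and a number $g_1\leq\gir(X)$ with the following property. Every infinite admissible continuation with $X_{n+1}=X$ and $\gir(X_i)\geq g_1$ for all $i>n$ satisfies
\[\|x\|_r\geq\|x\|_{\Omega_n(Y_j)}-\eps\qquad(x\in\mathcal F).\]
\end{prop}

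\begin{proof}
Write $\Omega=\Omega_n(Y_j)=\Lambda\backslash G_n$, where $\Lambda\cong\pi_1(Y_j)$ is free. The stabilizer $L\leq\widehat G_n$ of the base point is the preimage of $\Lambda$ under the retraction onto $G_n$. This retraction embeds the intersection of $L$ with any conjugate of $G_n$ into $\Lambda$. So $L$ is free by the Kurosh subgroup theorem.

A choice of coset representatives gives a cocycle $c_0\colon\Omega\times\widehat G_n\to L$. Every unitary cocycle is cohomologous to $\sigma\circ c_0$ for a representation $\sigma$ of $L$. For a finite set $B\subseteq\Omega$, the compression of $\pi_{\sigma\circ c_0}(x)$ to $B$ is obtained by applying $\sigma$ to a matrix over $\C[L]$ that does not depend on $\sigma$. By Theorem \ref{thm:FD}, we can therefore find a representation $\sigma$ with finite image and finitely supported unit vectors $\xi_x$ such that $c=\sigma\circ c_0$ satisfies
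\[\|\pi_c(x)\xi_x\|\geq\|x\|_\Omega-\eps\qquad(x\in\mathcal F).\]
One $\sigma$ suffices for all $x\in\mathcal F$, since we may take direct sums.

Choose $D\in\N$ such that all $\xi_x$ are supported within distance $D$ of the core. Let $r\in\N$ bound the lengths of the words occurring in $\mathcal F$, and put $g_1=10(D+r)+1$. Since $\Lambda$ is residually finite, it has a normal subgroup $\Lambda'\subseteq\ker\sigma$ of finite index for which the corresponding cover $X$ of $Y_j$ has girth at least $g_1$.

The map $\Omega_n(X)=\Lambda'\backslash G_n\to\Omega$ has fibres of constant finite size and preserves the distance to the core. Pull back $c$ and the $\xi_x$ along this map, and normalize the vectors. The resulting cocycle $c'$ and vectors $\xi'_x$ satisfy $\|\pi_{c'}(x)\xi'_x\|=\|\pi_c(x)\xi_x\|$. The cocycle $c'$ is trivial on the stabilizer $\Lambda'\leq G_n$ of the base point. After conjugating by a diagonal unitary, we may thus assume that $c'=1$ on $\Omega_n(X)\times G_n$.

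Now fix a continuation as in the statement. By Lemma \ref{lem:local}, the $(D+r)$-neighbourhood of the core of $\Omega_n(X)$ embeds in $G$. Define a cocycle $c''$ on $G\times\widehat G$ as follows. It is $1$ on $G\times G$. The value $c''(v,w_k)$ is $c'(v,w_k)$ if $v$ lies in this neighbourhood, and $1$ otherwise. Computing $\pi_{c'}(x)\xi'_x$ involves only paths inside the neighbourhood. Viewing $\xi'_x$ as a vector over $G$, we therefore obtain from (O2) that
\[\|x\|_r\geq\|\pi_{c''}(x)\xi'_x\|=\|\pi_{c'}(x)\xi'_x\|\geq\|x\|_\Omega-\eps.\qedhere\]
\end{proof}

\begin{thm}\label{thm:B}
There is an infinite admissible sequence in which every $X_{2m}$ is one of the graphs $Y_j$ itself, and whose group $G$ satisfies
\[-\rtimes_\E G=-\rtimes_{\corr}G\qquad\text{and}\qquad C^*_{\corr}(G)=C^*_r(G).\]
The Cayley graph of $G$ contains each $X_{2m}$ isometrically.
\end{thm}

\begin{proof}
Enumerate the elements of $\C[F(S)*\mathbb F]$ with coefficients in $\mathbb Q[i]$ as $x_1,x_2,\dots$. We choose the relators two at a time. We also keep an infinite set $J_m$ of unused indices, from which all later indices will be taken. Start with $J_0=\N$.

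Suppose that $n=2m$ and that $X_1,\dots,X_n$ and $J_m$ have been chosen. Put $\mathcal F_m=\{x_1,\dots,x_{m+1}\}$ and $\eps_m=1/(m+1)$. Let $g_0$ be large enough for Proposition \ref{prop:upper} to hold with $\eps_m$ for all $x\in\mathcal F_m$. For each $x$, the numbers $\|x\|_{\Omega_n(Y_j)}$ are bounded independently of $j$. Hence there is an infinite set $J\subseteq J_m$ such that $\gir(Y_j)\geq g_0$ for all $j\in J$ and
\begin{equation}\label{eq:close}
\bigl|\,\|x\|_{\Omega_n(Y_j)}-\|x\|_{\Omega_n(Y_{j'})}\bigr|\leq\eps_m\qquad(x\in\mathcal F_m,\ j,j'\in J).
\end{equation}
Pick $j_{n+1}\in J$. Apply Proposition \ref{prop:lower} to $j_{n+1}$, $\mathcal F_m$ and $\eps_m$ to obtain a cover $X_{n+1}$ and a number $g_1$. Remove from $J$ the index $j_{n+1}$ and the finitely many $j$ with $\gir(Y_j)<g_1$. Pick one of the remaining indices as $j_{n+2}$, put $X_{n+2}=Y_{j_{n+2}}$, and let $J_{m+1}$ consist of the others. This completes the construction.

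The resulting sequence satisfies the hypotheses of both propositions at every stage $n=2m$. For $x\in\mathcal F_m$, they combine with \eqref{eq:close} to give
\begin{align*}
\|x\|_{\corr}&\leq(1+\eps_m)\sup_{i>n}\|x\|_{\Omega_n(Y_{j_i})}\\
&\leq(1+\eps_m)\bigl(\|x\|_{\Omega_n(Y_{j_{n+1}})}+\eps_m\bigr)
\leq(1+\eps_m)\bigl(\|x\|_r+2\eps_m\bigr).
\end{align*}
Letting $m\to\infty$, we see that $\|x_k\|_{\corr}=\|x_k\|_r$ for all $k$. The $x_k$ are dense in $P_G\rtimes G$, so $P_G\rtimes_{\corr}G=P_G\rtimes_rG$. Proposition \ref{prop:criterion} gives the two equalities, and the last assertion is Lemma \ref{lem:GS}(2).
\end{proof}

\begin{cor}\label{cor:C}
There is a finitely generated group $G$ with isometrically embedded expanders such that
\[-\rtimes_rG<-\rtimes_{\inj}G<-\rtimes_\E G=-\rtimes_{\corr}G\]
and $C^*_r(G)=C^*_{\inj}(G)=C^*_{\corr}(G)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:B} to the $6$-regular Ramanujan graphs of \cite{LPS}, whose girth and diameter are both comparable to the logarithm of the number of vertices. The resulting group contains expanders, so it does not embed coarsely in Hilbert space and is not exact \cite[Sec.\,5.5]{BO}. The first inequality is strict by \cite{FLZ}. The second one holds by Theorem \ref{thm:KS} and is strict by Theorem \ref{thm:A}. Finally, $C^*_{\inj}(G)$ lies between $C^*_r(G)$ and $C^*_{\corr}(G)$, which coincide.
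\end{proof}

\begin{rem}
For the group in Corollary \ref{cor:C}, the Baum--Connes conjecture with coefficients fails \cite{HLS}, while the classical and the reformulated conjecture make the same prediction for coefficients in $\C$. By \cite[Prop.\,4.5]{KS}, the algebra $C^*_r(G)$ embeds canonically in the maximal crossed product $\ell^\infty(G)\rtimes G$, although the latter differs from $\ell^\infty(G)\rtimes_rG$ by \cite{DT,FLZ}.
\end{rem}

\end{document}
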